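\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[$R$-boundedness of Besov functions]
{$R$-boundedness of Besov functions by averaging over lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ have cotype $q$, let $Y$ have type $p$, and let
$\frac1r=\frac1p-\frac1q$. Hyt\"onen and Veraar proved that every function in
$B^{d/r}_{r,1}(\R^d;\B(X,Y))$ has $R$-bounded range. In this note we give a
short proof which works directly from the definitions, in all dimensions and for
all admissible exponents. After a dilation, each Littlewood--Paley block is an
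average of linear combinations of its own values on translates of $\Z^d$. The
coefficients are bounded in $\ell^1$, and such combinations are estimated by
convexity and H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cl\'ement, de Pagter, Sukochev and Witvliet \cite{CPSW} and of
Weis \cite{We}, $R$-boundedness has been a standard hypothesis in
operator-valued multiplier theorems and in the theory of maximal regularity. It
is often hard to check from its definition, and one would like to deduce it from
estimates in the operator norm.

For the range of a function $T:\R^d\to\B(X,Y)$, smoothness provides such a
criterion. Girardi and Weis \cite[Theorem 5.1]{GW} showed that
$B^{d/p}_{p,1}$-regularity is enough when $Y$ has Fourier type $p$. Hyt\"onen
and Veraar \cite[Theorem 5.1]{HV} sharpened this: if $X$ has cotype $q$ and $Y$
has type $p$, then $B^{d/r}_{r,1}$-regularity is enough, where
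$\frac1r=\frac1p-\frac1q$. Their proof passes through an estimate for integral
operators with kernels in a Lorentz space. That estimate uses two deep theorems
of Pisier, namely the factorization of $(q,1)$-summing operators \cite{Pi86} and
the $K$-convexity of spaces with non-trivial type \cite{Pi82}. The cases $p=1$
and $q=\infty$ are treated separately. Related criteria can be found in
\cite[Section 8.5]{HNVW2}.

For sequences of operators the situation is much easier. By a result of van
Gaans \cite{vG}, a sequence in $\ell^r(\B(X,Y))$ is $R$-bounded under the same
assumptions on $X$ and $Y$. Recently, Deng, Lorist and Veraar
\cite[Section 3]{DLV} combined this with the stability of $R$-bounds under
convex combinations. They obtained $R$-bounded ranges for a class of functions
on the real line built from step-function atoms, and they related that class to
Besov spaces through the atomic decomposition of the latter. This is the earlier
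work closest to ours.

We will prove the full theorem of Hyt\"onen and Veraar (Theorem \ref{thm:main}
below) from the same two elementary facts, with no atomic decomposition. The
link between functions and sequences is simply the identity
\begin{equation}\label{eq:fold}
 \psi*F(t)=\int_{[0,1)^d}\sum_{j\in\Z^d}\psi(t-u-j)F(u+j)\,du .
\end{equation}
For fixed $u$, the integrand is a combination of the operators $F(u+j)$, which
do not depend on $t$, with coefficients bounded in $\ell^1$ uniformly in $t$.
Averaging over translates of a lattice is a classical device. Kalton, van
Neerven, Veraar and Weis \cite[Lemma 2.1]{KNVW} used it together with type and
cotype to estimate $\gamma$-norms of band-limited functions. Our contribution is
the observation that, applied to $R$-bounds, it replaces all the machinery
mentioned above.

The two elementary facts are proved together in Section \ref{sec:seq}. Thus no
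result on $R$-boundedness or on the geometry of Banach spaces is quoted in the
proof, and even the Kahane--Khintchine inequalities are not needed. All
exponents are treated at once. We do not reprove the results of \cite{HV} on
integral operators over general measure spaces, since the theorem turns out not
to require them.

\section{Preliminaries}

The Banach spaces $X$ and $Y$ may be real or complex. We denote by $(r_n)$ a
sequence of independent random signs on a probability space $\Omega$, each
taking the values $\pm1$ with probability $\frac12$. An independent copy is
denoted by $(r_j')$, and the corresponding expectations by $\E$ and $\E'$.

\subsection{Type and cotype}
Let $1\le p\le2\le q\le\infty$. We say that $Y$ has \emph{type $p$}, and that
$X$ has \emph{cotype $q$}, if there are finite constants such that,
respectively,
\[
 \Big\|\sum_n r_ny_n\Big\|_{L^2(\Omega;Y)}\le\tau_p(Y)\|(y_n)\|_{\ell^p(Y)},
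 \qquad
 \|(x_n)\|_{\ell^q(X)}\le c_q(X)\Big\|\sum_n r_nx_n\Big\|_{L^2(\Omega;X)}
\]
for all finite sequences $(y_n)$ in $Y$ and $(x_n)$ in $X$.

\subsection{$R$-boundedness}
For $\mathcal T\subset\B(X,Y)$, let $R(\mathcal T)\in[0,\infty]$ be the best
constant in
\[
 \Big\|\sum_{n=1}^N r_nU_nx_n\Big\|_{L^2(\Omega;Y)}
 \le R(\mathcal T)\Big\|\sum_{n=1}^N r_nx_n\Big\|_{L^2(\Omega;X)},
\]
where $N\geq1$, $U_n\in\mathcal T$ and $x_n\in X$ are arbitrary. The family is
\emph{$R$-bounded} if $R(\mathcal T)<\infty$. Taking $N=1$ shows that
$\|U\|\le R(\mathcal T)$ for every $U\in\mathcal T$.

\subsection{Besov spaces}
Write $\widehat f(\xi)=\int_{\R^d}f(t)e^{-it\cdot\xi}\,dt$. Fix a real-valued
$\varphi_0\in\mathscr S(\R^d)$ with $\widehat\varphi_0(\xi)=1$ for $|\xi|\le1$
and $\widehat\varphi_0(\xi)=0$ for $|\xi|\ge2$, and put
\[
 \widehat\varphi_k(\xi)
 =\widehat\varphi_0(2^{-k}\xi)-\widehat\varphi_0(2^{-k+1}\xi),\qquad k\ge1.
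\]
Then $\widehat\varphi_k$ is supported in $\{|\xi|\le2^{k+1}\}$. If $Z$ is a
Banach space and $T\in\mathscr S'(\R^d;Z)$, then the blocks $T_k=\varphi_k*T$
are smooth functions and $T=\sum_{k\ge0}T_k$ as distributions. The space
$B^s_{r,1}(\R^d;Z)$ consists of those $T$ for which
\[
 \|T\|_{B^s_{r,1}(\R^d;Z)}=\sum_{k\ge0}2^{ks}\|T_k\|_{L^r(\R^d;Z)}<\infty .
\]
Other admissible choices of $\varphi_0$, or other normalizations of the Fourier
transform, give equivalent norms.

\section{Sequences of operators}\label{sec:seq}

In this section and the next, $X$ has cotype $q\in[2,\infty]$, $Y$ has type
$p\in[1,2]$, and
\[
 \frac1r=\frac1p-\frac1q,\qquad K=\tau_p(Y)\,c_q(X).
\]
The following lemma is van Gaans' estimate \cite{vG} combined with the
convexity principle of \cite{CPSW}; see also
\cite[Propositions 8.1.20--8.1.22]{HNVW2}. We include the standard argument.

\begin{lemma}\label{lem:seq}
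Let $J$ be countable and let $S=(S_j)_{j\in J}\in\ell^r(J;\B(X,Y))$. Then
\[
 R\Big(\Big\{\sum_{j\in J}a_jS_j:\ a_j\in\R,\ \sum_{j\in J}|a_j|\le1\Big\}\Big)
 \le K\|S\|_{\ell^r}.
\]
\end{lemma}

\begin{proof}
The series converge absolutely in operator norm, so by truncation we may take
$J$ finite. Fix $x_1,\dots,x_N\in X$. The expression
\[
 \Big\|\sum_{n=1}^Nr_n\sum_{j\in J}a_{nj}S_jx_n\Big\|_{L^2(\Omega;Y)}
\]
is a convex function of the real matrix $(a_{nj})$. Its maximum on the polytope
$\{\max_n\sum_j|a_{nj}|\le1\}$ is therefore attained at a vertex. There the
$n$th row has a single non-zero entry, equal to $\pm1$, in some position $j(n)$.
This sign can be absorbed into $x_n$ without changing the distribution of
$\sum_nr_nx_n$. It remains to estimate
\[
 \sum_{n=1}^Nr_nS_{j(n)}x_n=\sum_{j\in J}S_j\xi_j,
 \qquad\text{where}\quad \xi_j=\sum_{n:\,j(n)=j}r_nx_n .
\]
The $\xi_j$ are independent and symmetric, so $(r_j'\xi_j)_j$ and $(\xi_j)_j$
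have the same distribution. By type $p$, H\"older's inequality with
$\frac1p=\frac1r+\frac1q$, and cotype $q$, in this order,
\begin{align*}
 \E\Big\|\sum_jS_j\xi_j\Big\|^2
 &=\E\E'\Big\|\sum_jr_j'S_j\xi_j\Big\|^2
 \le\tau_p(Y)^2\,\E\|(S_j\xi_j)_j\|_{\ell^p(Y)}^2\\
 &\le\tau_p(Y)^2\|S\|_{\ell^r}^2\,\E\|(\xi_j)_j\|_{\ell^q(X)}^2\\
 &\le K^2\|S\|_{\ell^r}^2\,\E\E'\Big\|\sum_jr_j'\xi_j\Big\|^2
 =K^2\|S\|_{\ell^r}^2\,\E\Big\|\sum_{n=1}^Nr_nx_n\Big\|^2.\qedhere
\end{align*}
\end{proof}

\section{Convolutions}

For $\psi\in\mathscr S(\R^d)$ put
\[
 [\psi]=\sup_{t\in\R^d}\sum_{j\in\Z^d}|\psi(t-j)|,
\]
which is finite by the rapid decay of $\psi$.

\begin{proposition}\label{prop:conv}
If $\psi\in\mathscr S(\R^d)$ is real-valued and $F\in L^r(\R^d;\B(X,Y))$, then
\[
 R\big(\{\psi*F(t):t\in\R^d\}\big)\le K[\psi]\,\|F\|_{L^r(\R^d;\B(X,Y))}.
\]
\end{proposition}

\begin{proof}
Let $Q=[0,1)^d$ and $g(u)=\|(F(u+j))_{j\in\Z^d}\|_{\ell^r}$. The cubes $Q+j$
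partition $\R^d$ and have measure one. Hence
\[
 \int_Qg(u)\,du\le\|g\|_{L^r(Q)}=\|F\|_{L^r}.
\]
For every $t$ the function $\psi(t-\cdot)F$ is integrable, and splitting its
integral over the same cubes gives \eqref{eq:fold}.

Let $t_1,\dots,t_N\in\R^d$ and $x_1,\dots,x_N\in X$. Whenever $g(u)<\infty$,
Lemma \ref{lem:seq} applies to the operators $S_j=F(u+j)$, and the coefficients
$\psi(t_n-u-j)$ have $\ell^1$-norm in $j$ at most $[\psi]$. Thus, by
\eqref{eq:fold} and Minkowski's inequality,
\begin{align*}
 \Big\|\sum_{n=1}^N&r_n(\psi*F)(t_n)x_n\Big\|_{L^2(\Omega;Y)}\\
 &\le\int_Q\Big\|\sum_{n=1}^Nr_n\sum_{j\in\Z^d}\psi(t_n-u-j)F(u+j)x_n
       \Big\|_{L^2(\Omega;Y)}du\\
 &\le K[\psi]\int_Qg(u)\,du\;\Big\|\sum_{n=1}^Nr_nx_n\Big\|_{L^2(\Omega;X)}.
 \qedhere
\end{align*}
\end{proof}

\section{The range of a Besov function}

We can now prove \cite[Theorem 5.1]{HV}, with an explicit dependence of the
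constant on the spaces.

\begin{theorem}[Hyt\"onen--Veraar]\label{thm:main}
Suppose that $X$ has cotype $q\in[2,\infty]$ and $Y$ has type $p\in[1,2]$, and
define $r\in[1,\infty]$ by $\frac1r=\frac1p-\frac1q$. Every
$T\in B^{d/r}_{r,1}(\R^d;\B(X,Y))$ is given by a bounded continuous function,
and
\begin{equation}\label{eq:main}
 R\big(\{T(t):t\in\R^d\}\big)
 \le C_d\,\tau_p(Y)\,c_q(X)\,\|T\|_{B^{d/r}_{r,1}(\R^d;\B(X,Y))},
\end{equation}
where $C_d$ depends only on $d$.
\end{theorem}

\begin{proof}
Choose a real-valued $\psi\in\mathscr S(\R^d)$ with $\widehat\psi(\xi)=1$ for
$|\xi|\le2$, and let $C_d=[\psi]$. Put $F_k(t)=T_k(2^{-k}t)$. The support of
$\widehat\varphi_k$ shows that $\varphi_k=2^{kd}\psi(2^k\cdot)*\varphi_k$.
Convolving with $T$ and rescaling, we get $F_k=\psi*F_k$. Since $T_k$ and $F_k$
have the same range, Proposition \ref{prop:conv} yields
\[
 R_k:=R\big(\{T_k(t):t\in\R^d\}\big)
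 \le C_dK\|F_k\|_{L^r}=C_dK\,2^{kd/r}\|T_k\|_{L^r}.
\]
Hence $\sum_kR_k$ is at most the right-hand side of \eqref{eq:main}. As
$\|T_k(t)\|\le R_k$, the series $\sum_kT_k$ converges uniformly to a bounded
continuous function, which represents $T$. The triangle inequality in
$L^2(\Omega;Y)$ now gives $R(\{T(t):t\in\R^d\})\le\sum_kR_k$.
\end{proof}

\begin{remark}
Nothing is lost in the reduction to sequences. Let $X$, $Y$ and
$r\in[1,\infty]$ be arbitrary. The proof shows that \eqref{eq:main} holds with
some finite constant as soon as
\begin{equation}\label{eq:discrete}
 R\big(\{S_j:j\in J\}\big)\le K\|S\|_{\ell^r}
\end{equation}
for some $K$ and all finite families $S=(S_j)_{j\in J}$ in $\B(X,Y)$.
Conversely, index such a family by points of $\Z^d$, take
$\eta\in C_c^\infty((-\frac12,\frac12)^d)$ with $\eta(0)=1$, and let
$T=\sum_j\eta(\cdot-j)S_j$. Then $T(j)=S_j$, and the summands have disjoint
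supports, so $\|T\|_{W^{d+1,r}}\le C\|S\|_{\ell^r}$. By the standard embedding
$W^{d+1,r}\hookrightarrow B^{d/r}_{r,1}$, an estimate of the form
\eqref{eq:main} therefore implies \eqref{eq:discrete}.
\end{remark}

\end{document}
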